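\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\CG}{{}^cG}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\renewcommand{\phi}{\varphi}
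\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Bun}{Bun}

\begin{document}

\title[Spherical parameters and congruence relations]{Spherical Langlands parameters and congruence relations:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van den Hove and Cotner that spherical Langlands parameters form a closed substack of the stack of all parameters, by means of the graded Nakayama lemma on a Borel subgroup.
We also give a short proof of van den Hove's Eichler--Shimura relations for Hodge type Shimura varieties at Iwahori level, by means of the constant sheaf on \(\Bun_G\).
The accompanying assertion that inertia acts unipotently is false in general; we give a counterexample and prove a corrected statement.
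\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let \(G\) be a reductive group over a nonarchimedean local field \(F\), with residue characteristic \(p\) and inertia group \(I\).
When \(G\) is ramified, the Satake parameters of its representations with parahoric fixed vectors are described by the fixed points \(\widehat{G}^I\) of the dual group \cite{Hai15}, while general Langlands parameters involve all of \(\widehat{G}\).
Van den Hove \cite{vdH} connects the two, with two main results:
\begin{enumerate}
\item Eichler--Shimura relations for Hodge type Shimura varieties, at primes where the group may ramify \cite[Theorem 1.1]{vdH}.
\item A closed immersion of the stack of spherical parameters, which is built from \(\widehat{G}^I\), into the stack of all parameters \cite[Theorem 1.2]{vdH}.
\end{enumerate}
In this paper we give simpler proofs of both, correcting the first along the way.
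The two proofs are independent of each other, and neither uses a result of \cite{vdH}.

\subsection{Eichler--Shimura relations at Iwahori level}

Blasius--Rogawski \cite[\S6]{BR} predicted that, at a prime of good reduction, Frobenius acts on the cohomology of a Shimura variety as a root of a Hecke polynomial.
Following Koshikawa's treatment of local Shimura varieties \cite{Kos}, Daniels--van Hoften--Kim--Zhang \cite{DHKZ1} proved an abstract relation of this kind for all Hodge type Shimura varieties.
Its coefficients are elements of the Bernstein center constructed by Fargues--Scholze \cite{FS}, and they computed these at Iwahori level for unramified groups.
The problem addressed in \cite{vdH} is to compute them for arbitrary groups.
The later extension to abelian type \cite{DHKZ2} relies on the methods of \cite{vdH}.

We start from the same abstract relation.
Below, \(E\) is the completion of the reflex field at a place above \(p\), the group \(G/\IQ_p\) comes from the Shimura datum, and \(r_\mu\) is the representation of \(\widehat{G}\rtimes W_E\) attached to the Hodge cocharacter.

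\begin{thm}\label{intro ES}
Let \(\Sh_{K'}\) be a Shimura variety of Hodge type whose level at \(p\) is Iwahori.
Let \(\ell\) be a prime not dividing \(p\cdot|\pi_0Z(G)|\), and let \(\Lambda\) be a \(\IZ_\ell[\sqrt{p}]\)-algebra.
Then every \(w\in W_E\), and in particular every lift of Frobenius, acts on \(R\Gamma(\Sh_{K',\overline{E}},\Lambda)\) as a root of an explicit Hecke polynomial \(H_{\mu,w}\).
For \(w\) in the inertia group \(I_E\), this is the characteristic polynomial of \(r_\mu(1\rtimes w)\).
Hence \(I_E\) acts unipotently if \(r_\mu\) is trivial on \(I_E\).
\end{thm}

See Definition \ref{Hecke polynomial} and Theorem \ref{ES} for details.
In \cite{vdH}, unipotence is asserted with no condition on \(r_\mu\), and the Hecke polynomial is taken to be independent of the lift of Frobenius.
We recover both assertions when \(r_\mu\) is trivial on \(I_E\).
We do not prove them in general, because they are false: Example \ref{counterexample} shows that both fail for a quaternionic Shimura surface.

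The main point is to find the Fargues--Scholze parameter of the trivial representation of a group which is not quasi-split.
In \cite{vdH}, this is done by classifying the anisotropic groups, transferring from division algebras to \(\mathrm{GL}_n\) by the theorem of Hansen--Kaletha--Weinstein \cite{HKW}, and comparing with the classical correspondence for \(\mathrm{GL}_n\).
Li \cite{Li} had obtained the same local result earlier, by a similar strategy.
We observe instead that, for an adjoint group, the relevant connected component of \(\Bun_G\) contains a stratum whose group is a torus.
The constant sheaf restricts to the trivial representation on every stratum, so the parameter can be read off from that torus.
This needs only the theorem of \cite{FS} from which compatibility with parabolic induction is deduced there.
As the outcome is a formula, we also need neither the functoriality of transfer maps, nor an integral Satake isomorphism, nor the next theorem.

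\subsection{Spherical parameters as a closed substack}

Let \(\Loc_{\CG}\) be Zhu's stack of Langlands parameters over \(\IZ[\frac1p]\), and let \(\Loc_{\CG}^{\sph}\) be the quotient of \(\widehat{G}^I\) by Frobenius-twisted conjugation.
We prove the following theorem exactly as stated in \cite{vdH}, for any \(G\) and \(F\).

\begin{thm}\label{intro closed}
The natural map \(\Loc_{\CG}^{\sph}\to\Loc_{\CG}\) is a closed immersion of stacks over \(\IZ[\frac1p]\).
\end{thm}

As in \cite{vdH}, this follows formally once one knows that the orbit of the trivial cocycle is closed, for a finite group of pinned automorphisms of a reductive group over \(\IZ\).
That statement is due to Cotner \cite[Appendix A]{vdH}, and his is the only earlier proof we know.
It verifies the valuative criterion by extending pinnings over discrete valuation rings, using Prasad--Yu's theory of quasi-reductive group schemes \cite{PY} and the structure theory of fixed point groups \cite{AL,ALRR}.
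Of these inputs we keep only the flatness of the fixed point group, which \cite{vdH} already needs in order to form the orbit as a scheme.

Our observation is that the coordinate ring of a Borel subgroup is free over the coordinate ring of its orbit closure, by a graded Nakayama argument.
Thus the orbit under the Borel is closed.
We pass to the whole group using the properness of the flag variety, as in Steinberg's proof that semisimple conjugacy classes are closed \cite[\S2.13]{Ste}.

\subsection{Outline}

Section \ref{Sec--Orbit} proves Cotner's theorem, and Section \ref{Sec--Stack} deduces Theorem \ref{intro closed}.
In Section \ref{Sec--FS} we compute the Fargues--Scholze parameters of weakly unramified characters.
Section \ref{Sec--Congruence} contains the proof of Theorem \ref{intro ES} and the counterexample.

\section{The orbit of the trivial cocycle}\label{Sec--Orbit}

Let \(H\) be a pinned split reductive group over \(\IZ\), with Borel subgroup \(B=TU\), and let \(\Gamma\) be a finite group acting on \(H\) by automorphisms which preserve the pinning.
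Let \(H\) act on \(Z:=\prod_{\gamma\in\Gamma}H\) by
\[h\cdot(z_\gamma)_\gamma=(h\,z_\gamma\,\gamma(h)^{-1})_\gamma.\]
The point \(e=(1)_\gamma\) has stabilizer the fixed point scheme \(H^\Gamma\).
We write \(o\colon H\to Z\) for its orbit map.
Quotients in this section are fppf quotients.

We use one fact about pinned actions: \(H^\Gamma\) is flat over \(\IZ\) \cite[Theorem 1.1(1)]{ALRR}.
It implies that \(U^\Gamma\) is flat.
Indeed, the intersection of \(H^\Gamma\) with the big cell is the flat affine scheme \((U^-)^\Gamma\times T^\Gamma\times U^\Gamma\), of which \(U^\Gamma\) is a retract.

\begin{lem}\label{free}
Let \(A=\Oo(B)\), and let \(R\subseteq A\) be the image of \((o|_B)^*\colon\Oo(Z)\to A\).
Then \(A\) is a free \(R\)-module.
\end{lem}
\begin{proof}
Let \(\lambda\colon\IG_m\to T\) be the sum of the positive coroots.
Conjugation by \(\lambda\) grades \(A=\Oo(T)\otimes\Oo(U)\), with \(A_0=\Oo(T)\) and with the coordinate of each positive root group \(U_\alpha\) in degree \(\langle\alpha,\lambda\rangle>0\).
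Since \(\Gamma\) fixes \(\lambda\), the map \(o\colon B\to\prod_\gamma B\) commutes with conjugation by \(\lambda\).
Hence \(R=R_0\oplus R_+\) is a graded subring of \(A\).

The ring \(R_0\) is the image of \(\Oo(\prod_\gamma T)\) under pullback by the homomorphism of tori \(t\mapsto(t\gamma(t)^{-1})_\gamma\).
So it is the group ring of a subgroup of \(X^*(T)\), and \(\Oo(T)\) is free over \(R_0\).
The functions of positive degree on \(\prod_\gamma B\) cut out \(\prod_\gamma T\).
Therefore the ideal \(R_+A\) cuts out the subfunctor of those \(tu\in B\) with \(tu\gamma(u)^{-1}\gamma(t)^{-1}\in T\) for all \(\gamma\), that is, with \(u\in U^\Gamma\).
In other words,
\[A/R_+A=\Oo(T)\otimes\Oo(U^\Gamma).\]
The graded pieces of \(\Oo(U^\Gamma)\) are finitely generated and torsion free, hence free over \(\IZ\).
So \(A/R_+A\) has a homogeneous \(R_0\)-basis.

Lifting this basis to homogeneous elements of \(A\) gives a graded map \(P\to A\) from a free \(R\)-module, which is an isomorphism modulo \(R_+\).
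It is surjective, by induction on the degree.
Let \(N\) be its kernel.
Over a field, a smooth algebraic group maps flatly onto the orbit of a rational point, and this orbit is open in its reduced closure.
The reduced closure of \(B_\IQ\cdot e\) is \(\Spec R_\IQ\), so \(A_\IQ\) is flat over \(R_\IQ\).
Thus \(0\to N_\IQ\to P_\IQ\to A_\IQ\to0\) remains exact modulo \(R_+\), which gives \(N_\IQ=R_+N_\IQ\).
As \(N_\IQ\) lives in nonnegative degrees, it vanishes.
Finally \(N\subseteq P\) is torsion free, so \(N=0\).
\end{proof}

Over a noetherian base of dimension at most one, the quotient of a group scheme of finite type by a flat closed subgroup is a scheme \cite[Th\'eor\`eme 4.C]{Ana}.
So \(H/H^\Gamma\) is a scheme of finite type over \(\IZ\).

\begin{thm}[Cotner]\label{orbit}
The map \(i\colon H/H^\Gamma\to Z\) induced by \(o\) is a closed immersion.
\end{thm}
\begin{proof}
By Lemma \ref{free}, the orbit map of \(B\) is an fppf cover of the closed subscheme \(\Spec R\subseteq Z\).
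Hence it identifies \(B/B^\Gamma\) with \(\Spec R\).
Since \(H/B\) is projective, the composite
\[H/B^\Gamma=H\times^B(B/B^\Gamma)\hookrightarrow H\times^BZ\cong H/B\times Z\to Z\]
is proper; here the isomorphism is \((h,z)\mapsto(hB,h\cdot z)\).
This composite is also the surjection \(H/B^\Gamma\to H/H^\Gamma\) followed by \(i\).
So \(i\) is universally closed.
Being a monomorphism of finite type, it is then proper, and a proper monomorphism is a closed immersion \cite[Proposition 8.11.5]{EGA}.
\end{proof}

\section{The closed substack of spherical parameters}\label{Sec--Stack}

Let \(G\) be a reductive group over a nonarchimedean local field \(F\) with residue cardinality \(q\), split by a finite Galois extension \(\widetilde{F}/F\).
In this section we work over \(\IZ[\frac1p]\).
The C-group is \(\CG=\widehat{G}\rtimes(\IG_m\times\Gal(\widetilde{F}/F))\), where the Galois group acts by pinned automorphisms.
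Let \(\Gamma\) be the image of \(I\) in \(\Gal(\widetilde{F}/F)\), so that \(\widehat{G}^I=\widehat{G}^\Gamma\).

We recall the part of \(\Loc_{\CG}\) that we need from \cite[\S3.1]{Zhu}.
Let \(F^t/F\) be the maximal tame extension.
Choose a lift \(\sigma\) of arithmetic Frobenius and a topological generator \(\tau\) of tame inertia, and let \(W\subseteq\Gal(F^t\widetilde{F}/F)\) be the preimage of the abstract subgroup \(\langle\sigma,\tau\rangle\subseteq\Gal(F^t/F)\).
Then \(W=W_0\rtimes\sigma^{\IZ}\), where the inertial part \(W_0\) surjects onto \(\Gamma\).
Let \(\varepsilon\colon W\to\IG_m\times\Gal(\widetilde{F}/F)\subseteq\CG\) be the homomorphism which extends this surjection and sends \(\sigma\) to \(q^{-1}\sigma\).
The homomorphisms \(\phi\colon W\to\CG\) lifting \(\varepsilon\) form an affine scheme \(L\), and \([L/\widehat{G}]\) is an open and closed substack of \(\Loc_{\CG}\).

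\begin{dfn}[{\cite[\S2]{vdH}}]
Set \(\Loc_{\CG}^{\sph}=[\widehat{G}^Iq^{-1}\sigma/\widehat{G}^I]\), for the conjugation action.
The natural map to \([L/\widehat{G}]\subseteq\Loc_{\CG}\) sends \(gq^{-1}\sigma\) to the parameter with \(\phi|_{W_0}=\varepsilon|_{W_0}\) and \(\phi(\sigma)=gq^{-1}\sigma\).
\end{dfn}

The following deduction is that of \cite{vdH}, phrased as a base change.

\begin{proof}[Proof of Theorem \ref{intro closed}]
Let \(L'\subseteq L\) be the closed \(\widehat{G}\)-stable subscheme where \(\phi\) is trivial on \(\ker(W_0\to\Gamma)\).
For \(\phi\) in \(L'\), the restriction \(\phi|_{W_0}\) factors through a map \(\gamma\mapsto z_\gamma\rtimes\gamma\) on \(\Gamma\).
This defines a \(\widehat{G}\)-equivariant map \(L'\to Z=\prod_{\gamma\in\Gamma}\widehat{G}\).

A point of the fiber over \(e\) is determined by \(\phi(\sigma)=g\varepsilon(\sigma)\).
The only constraints on \(g\) are the relations \(\phi(\sigma)\varepsilon(w)\phi(\sigma)^{-1}=\varepsilon(\sigma w\sigma^{-1})\) for \(w\in W_0\), and these say that \(g\) commutes with \(\Gamma\).
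So the fiber is the scheme \(\widehat{G}^Iq^{-1}\sigma\), and the square
\[\begin{CD}
\Loc_{\CG}^{\sph} @>>> [L'/\widehat{G}]\\
@VVV @VVV\\
[*/\widehat{G}^I] @>{e}>> [Z/\widehat{G}]
\end{CD}\]
is cartesian.
The bottom arrow pulls back along \(Z\to[Z/\widehat{G}]\) to \(\widehat{G}/\widehat{G}^\Gamma\to Z\), so it is a closed immersion by Theorem \ref{orbit}.
Hence so is the top arrow, and its target is closed in \(\Loc_{\CG}\).
\end{proof}

\section{On the Fargues--Scholze parameters of weakly unramified characters}\label{Sec--FS}

Now let \(F\) be a finite extension of \(\IQ_p\).
Fix a prime \(\ell\neq p\) and a square root of \(q\) in \(\Ql\).
Let \(\Fr\in W_F\) lift the geometric Frobenius, which corresponds to uniformizers under class field theory, and let \(\deg\colon W_F\to W_F/I\cong\IZ\) send \(\Fr\) to \(1\).
From now on, parameters are cocycles \(W_F\to\widehat{G}\) for the pinned action.
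We write \(2\rho_G\colon\IG_m\to\widehat{G}\) for the sum of the positive coroots of \(\widehat{G}\); it is fixed by \(W_F\).

Let \(\Zz^{\spec}(G)=\Oo(Z^1(W_F,\widehat{G}))^{\widehat{G}}\) be the spectral Bernstein center, and let \(\Zz(G(F))\) be the usual Bernstein center.
We use the following results of \cite{FS}, with coefficients in \(\Ql\).
\begin{enumerate}
\item[(F1)] The connected components of \(\Bun_G\) are the fibers of the Kottwitz map \(\kappa\colon B(G)\to\pi_1(G)_{W_F}\).
For \(b\in B(G)\), sheaves on the stratum \(\Bun_G^b\) are complexes of smooth representations of \(G_b(F)\), and restriction \(i_b^*\colon D_{\mathrm{lis}}(\Bun_G)\to D(G_b(F))\) has a fully faithful left adjoint \(i_{b\sharp}\) \cite[IV.1.23, VII.7.1, VII.7.2]{FS}.
\item[(F2)] The ring \(\Zz^{\spec}(G)\) acts on the identity functor of \(D_{\mathrm{lis}}(\Bun_G)\).
Through \(i_{b\sharp}\), this gives maps \(\Psi_G^b\colon\Zz^{\spec}(G)\to\Zz(G_b(F))\); put \(\Psi_G=\Psi_G^1\).
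An irreducible representation \(\pi\) of \(G(F)\) has a semisimple parameter \(\phi_\pi^{\FS}\), unique up to conjugacy, such that each \(\Psi_G(f)\) acts on \(\pi\) by \(f(\phi^{\FS}_\pi)\) \cite[\S\S IX.4, IX.5, IX.7]{FS}.
\item[(F3)] We have \(\Psi_G^b(f)=\Psi_{G_b}(f_b)\), where \(f_b(\phi)\) is the value of \(f\) at the cocycle
\[w\mapsto\phi(w)\cdot(2\rho_G-2\rho_{G_b})(\sqrt{q})^{\deg w}.\]
Here \(\widehat{G_b}\) is viewed as a Levi subgroup of \(\widehat{G}\) \cite[Theorem IX.7.2]{FS}.
\item[(F4)] For tori, \(\pi\mapsto\phi_\pi^{\FS}\) is the usual correspondence.
In general it is compatible with products, with pullback along homomorphisms inducing an isomorphism of adjoint groups, and with passing to irreducible subquotients of normalized parabolic inductions \cite[Theorem I.9.6, \S\S IX.6, IX.7]{FS}.
\end{enumerate}

Let \(M\) be any reductive group over \(F\).
The Kottwitz homomorphism \(\kappa_M\colon M(F)\to X^*(Z(\widehat{M})^I)^{\Fr}\) is surjective and functorial in \(M\) \cite[\S7]{Kot97}.
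The weakly unramified characters of \(M(F)\) are those of the form
\[\chi_z(m)=\kappa_M(m)(z),\qquad z\in Z(\widehat{M})^I(\Ql).\]
To such a \(z\) we attach the semisimple parameter \(\phi_z\colon W_F\to\widehat{M}(\Ql)\) given by
\begin{equation}\label{phi z}
\phi_z|_I=1,\qquad\phi_z(\Fr)=z\cdot2\rho_M(\sqrt{q}).
\end{equation}
If \(M\) is a torus, this is the usual parameter of \(\chi_z\), cf.~\cite[\S13.1]{Hai15}.

\begin{prop}\label{characters}
The Fargues--Scholze parameter of \(\chi_z\) is \(\phi_z\).
\end{prop}
\begin{proof}
Suppose first that \(M\) is adjoint and \(z=1\), so that \(\chi_z\) is the trivial representation \(\mathbf{1}\).
Let \(M^*\) be the quasi-split inner form of \(M\), and let \(T^*\) be a maximal torus of a Borel subgroup, both defined over \(F\).
We use Kottwitz's description of \(B(M^*)\) and \(B(T^*)\) \cite{Kot85}.
As \(M^*\) is adjoint, \(M\cong M^*_b\) for a basic \(b\in B(M^*)\).
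Lift \(\kappa(b)\) to \(\nu\in X_*(T^*)\).
After adding a large multiple of the sum of the positive coroots, we may assume that \(\nu\) is strictly dominant.
Let \(b'\in B(M^*)\) be the image of the class of \(\nu\) in \(B(T^*)=X_*(T^*)_{W_F}\).
Its Newton point is the Galois average of \(\nu\), which is again strictly dominant.
Therefore
\[M^*_{b'}=T^*\qquad\text{and}\qquad\kappa(b')=\kappa(b).\]

Let \(f\in\Zz^{\spec}(M^*)\).
It acts on the constant sheaf \(\Ql\) on \(\Bun_{M^*}\), necessarily as multiplication by a global section \(s\).
Such a section defines a continuous function from \(|\Bun_{M^*}|\) to the totally disconnected space \(\Ql\).
So \(s(b)=s(b')\) by (F1).
For any \(c\in B(M^*)\) we have \(i_c^*\Ql=\mathbf{1}\).
The counit \(i_{c\sharp}\mathbf{1}\to\Ql\) commutes with \(f\) and becomes an isomorphism after applying \(i_c^*\).
Hence \(s(c)\) is the scalar by which \(\Psi^c_{M^*}(f)\) acts on the trivial representation of \(M^*_c(F)\).

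We compute this scalar by (F3).
For \(c=b\) there is no twist, and \(s(b)=f(\phi^{\FS}_{\mathbf{1}})\).
For \(c=b'\), the trivial character of \(T^*(F)\) has trivial parameter and the twist is by \(2\rho_M\), so \(s(b')=f(\phi_1)\).
As \(f\) was arbitrary, this settles the first case.

Suppose next that \(M_{\mathrm{der}}\) is simply connected, with \(z\) arbitrary.
The torus \(D=M/M_{\mathrm{der}}\) has dual \(Z(\widehat{M})\), and \(\chi_z\) is the pullback of \(\mathbf{1}\boxtimes\chi_z\) along \(M\to M_{\mathrm{ad}}\times D\).
The dual map \(\widehat{M}_{\mathrm{sc}}\times Z(\widehat{M})\to\widehat{M}\) is multiplication, so the claim follows from the first case and (F4).

In general, choose a \(z\)-extension \(1\to S\to M'\to M\to1\), so that \(S\) is a central induced torus and \(M'_{\mathrm{der}}\) is simply connected.
Dually, \(\widehat{M}\) is the kernel of a surjection \(\widehat{M'}\to\widehat{S}\).
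By the second case and (F4), some \(g\in\widehat{M'}\) conjugates \(\phi_z\) to \(\phi^{\FS}_{\chi_z}\).
Both cocycles take values in \(\widehat{M}\), so the image of \(g\) lies in \(\widehat{S}^{W_F}\).
As \(S\) is induced, this group is connected, so it is the image of the norm map of \(\widehat{S}\) for a finite Galois group splitting \(M'\).
Since \(Z(\widehat{M'})\) surjects onto \(\widehat{S}\), it follows that \(Z(\widehat{M'})^{W_F}\) surjects onto \(\widehat{S}^{W_F}\).
Elements of \(Z(\widehat{M'})^{W_F}\) act trivially on cocycles, and after multiplying \(g\) by one of them we have \(g\in\widehat{M}\).
\end{proof}

\begin{rmk}
The reductions in the last two paragraphs are standard, and similar ones occur in \cite[\S4]{vdH}.
That the constant sheaf corresponds to the principal \(\mathrm{SL}_2\) is a familiar idea in the geometric Langlands program; see for instance the discussion of almost constant local systems in \cite{LL}.
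Here we only use that it has no endomorphisms other than scalars on a connected component.
\end{rmk}

Now let \(M\) be a Levi factor of a minimal parabolic \(Q\subseteq G\), and view \(\widehat{M}\) as a standard Levi subgroup of \(\widehat{G}\).
Let \(\Ii\subseteq G(F)\) be an Iwahori subgroup.
For a ring \(\Lambda\), the Iwahori--Hecke algebra \(\Hh_{\Ii,\Lambda}=\End_{G(F)}(\cInd_\Ii^{G(F)}\Lambda)\) is free over \(\Lambda\) on the double cosets of \(\Ii\), and it acts on the right on \(\pi^\Ii=\Hom_{G(F)}(\cInd_\Ii^{G(F)}\Lambda,\pi)\).
By the Bernstein isomorphism \cite[\S11]{Hai14}, a central element \(h\in\Hh_{\Ii,\Ql}\) acts by a scalar \(h(z)\) on the nonzero space of \(\Ii\)-invariants of the normalized induction \(i_Q^G\chi_z\), and the function \(z\mapsto h(z)\) determines \(h\).

For \(f\in\Zz^{\spec}(G)\), let \(f_\Ii\) be the central element of the Hecke algebra by which \(\Psi_G(f)\) acts on \(\cInd_\Ii^{G(F)}\Ql\).

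\begin{cor}\label{center}
We have \(f_\Ii(z)=f(\phi_z)\) for all \(z\in Z(\widehat{M})^I(\Ql)\).
\end{cor}
\begin{proof}
Choose an irreducible subquotient \(\pi\) of \(i_Q^G\chi_z\) with \(\pi^\Ii\neq0\).
Then \(f_\Ii\) acts on \(\pi^\Ii\) both by \(f_\Ii(z)\) and by \(f(\phi_\pi^{\FS})\).
By (F4) and Proposition \ref{characters}, \(\phi_\pi^{\FS}\) is conjugate to \(\phi_z\).
\end{proof}

\section{Congruence relations}\label{Sec--Congruence}

Let \((\mathsf{G},\mathsf{X})\) be a Shimura datum of Hodge type, let \(E\) be the completion of its reflex field at a place above \(p\), and put \(G=\mathsf{G}_{\IQ_p}\).
We use the notation of Section \ref{Sec--FS} with \(F=\IQ_p\).
Let \(K'=\Ii K^p\) with \(K^p\) neat, and let \(\Sh_{K'}\) be the Shimura variety over \(E\), of dimension \(d\).
Let \(r_\mu\) be the minuscule representation of \(\widehat{G}\rtimes W_E\) over \(\IZ_\ell\) attached to the Hodge cocharacter \(\mu\), with the sign conventions of \cite{DHKZ1,vdH}.
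The group \(W_E\) acts on it through a finite quotient, and trivially on the highest weight line.
Denote its rank by \(n\).

Assume that \(\ell\nmid p\cdot|\pi_0Z(G)|\).
Put \(\Lambda_0=\IZ_\ell[x]/(x^2-p)\), write \(\sqrt{p}\) for \(x\), and let \(\Lambda\) be a \(\Lambda_0\)-algebra.
Under this assumption \(\Psi_G\), and hence \(f\mapsto f_\Ii\), is defined over \(\Lambda_0\), compatibly with extension of scalars \cite[Corollary IX.0.3]{FS}.
For \(w\in W_E\), consider the polynomial \(P_w\in\Zz^{\spec}(G,\Lambda_0)[X]\) whose value at a parameter \(\phi\) is
\[P_w(\phi;X)=\det\bigl(X-\sqrt{p}^{\,d\deg w}\,r_\mu(\phi(w)\rtimes w)\bigr).\]
The following is our only global input, and it is also the global input of \cite{vdH}, whose numbering of \cite{DHKZ1} we follow.
It comes from the Cayley--Hamilton theorem and the spectral action.
We have moved the Tate twist \((\frac d2)\) from the cohomology into the polynomial.

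\begin{thm}[{\cite[Corollaries 9.3.3 and 9.3.5]{DHKZ1}}]\label{abstract ES}
For \(w\in W_E\), let \((P_w)_\Ii\) be the result of applying \(f\mapsto f_\Ii\) to the coefficients of \(P_w\).
Then \((P_w)_\Ii(w)=0\) as an endomorphism of \(R\Gamma(\Sh_{K',\overline{E}},\Lambda)\).
\end{thm}

The Hecke polynomial, in contrast, is defined without reference to \cite{FS}.

\begin{dfn}\label{Hecke polynomial}
The \emph{Hecke polynomial} of \(w\in W_E\) is the polynomial \(H_{\mu,w}\in Z(\Hh_{\Ii,\Lambda_0})[X]\) such that
\begin{equation}\label{formula}
H_{\mu,w}(z;X)=\det\bigl(X-\sqrt{p}^{\,d\deg w}\,r_\mu(\phi_z(w)\rtimes w)\bigr)
\end{equation}
for both \(\IZ_\ell\)-algebra maps \(\Lambda_0\to\Ql\) and all \(z\in Z(\widehat{M})^I(\Ql)\), with \(\phi_z\) as in \eqref{phi z}.
\end{dfn}

There is at most one such polynomial, because \(\Lambda_0\) embeds in \(\Ql\times\Ql\) and \(\Hh_{\Ii,\Lambda_0}\) is free over \(\Lambda_0\).
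Its existence with integral coefficients will come out of the proof of Theorem \ref{ES}.

\begin{rmk}
Let us compare this with \cite[\S5]{vdH}.
Let \(w\) lift the Frobenius of \(E\), normalized so that it acts on \(\Lambda(-1)\) by the residue cardinality \(q_E\).
Then the scalar in \eqref{formula} is \(q_E^{d/2}\).
\begin{enumerate}
\item In loc.~cit., the determinant is viewed as a function on spherical parameters, to which one applies the Satake isomorphism of the quasi-split inner form and then the normalized transfer map of \cite[\S11.12]{Hai14}.
The first step restricts the function to \(\widehat{T}^I\rtimes\Fr\).
The second is by definition the pullback along \(z\mapsto z\cdot\delta_{B^*}^{-1/2}\delta_Q^{1/2}\), where \(B^*\) is a Borel of the quasi-split form.
The character \(\delta_{B^*}^{-1/2}\delta_Q^{1/2}=\delta_{B^*\cap M^*}^{-1/2}\) corresponds to \(2\rho_M(\sqrt p)\), so the result is \eqref{formula}.
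\item The determinant in loc.~cit.~is formed with a representation of \(\widehat{G}^I\rtimes W_E/I_E\).
If \(r_\mu\) is trivial on \(I_E\), this is induced by \(r_\mu\).
Otherwise, restricting \(r_\mu\) to \(\widehat{G}^I\rtimes w^{\IZ}\) gives one such representation for each lift \(w\), and these can differ.
\item We have described central elements by their eigenvalues.
When they are written as functions on \(G(\IQ_p)\), switching between right and left actions exchanges \(\mu\) and \(\mu^{-1}\) \cite[Remark 1.2]{Kos}.
\end{enumerate}
\end{rmk}

\begin{thm}\label{ES}
For every \(w\in W_E\), the polynomial \(H_{\mu,w}\) exists, and \(H_{\mu,w}(w)=0\) on \(R\Gamma(\Sh_{K',\overline{E}},\Lambda)\).
Moreover:
\begin{enumerate}
\item For \(w\in I_E\), we have \(H_{\mu,w}=\det(X-r_\mu(1\rtimes w))\).
In particular, if \(r_\mu(1\rtimes w)\) has order \(m\), then \((w^m-1)^n=0\) on \(R\Gamma(\Sh_{K',\overline{E}},\Lambda)\).
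\item If \(r_\mu\) is trivial on \(I_E\), then \(I_E\) acts unipotently on each \(\mathrm{H}^i(\Sh_{K',\overline{E}},\Lambda)\), and all lifts of Frobenius have the same Hecke polynomial.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary \ref{center}, the polynomial \((P_w)_\Ii\) satisfies \eqref{formula}.
So it is \(H_{\mu,w}\), and the relation follows from Theorem \ref{abstract ES}.
For \(w\in I_E\) we have \(\deg w=0\) and \(\phi_z(w)=1\), which gives the formula in (1).
Applying it to \(w^m\) gives the rest of (1), and the first claim of (2).
Finally, \(\deg w\) and \(\phi_z(w)\) depend only on the coset \(wI_E\).
In case (2) the same holds for \(r_\mu(1\rtimes w)\), and hence for \eqref{formula}.
\end{proof}

The hypothesis of (2) holds, for instance, if \(G\) splits over an unramified extension of \(E\).
It cannot be dropped, even for quasi-split and tamely ramified groups.

\begin{ex}\label{counterexample}
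Let \(p\) and \(\ell\) be odd, let \(\mathsf{F}=\IQ(\sqrt{p})\), and let \(\mathsf{D}\) be a quaternion division algebra over \(\mathsf{F}\) which splits at both real places and at the place above \(p\).
The group
\[\mathsf{G}=\{g\in\operatorname{Res}_{\mathsf{F}/\IQ}\mathsf{D}^\times\mid\operatorname{Nrd}(g)\in\IG_m\}\]
belongs to a Shimura datum of PEL type, hence of Hodge type, with reflex field \(\IQ\).
The Shimura variety of level \(K'\) is a smooth projective surface \(Y/\IQ\), whose complex components are quotients of a product of two upper half planes.
It carries an abelian scheme on which \(\mathsf{F}\) acts up to isogeny.

Over \(\overline{\IQ}\), the Hodge bundle of this abelian scheme splits as \(\omega_1\oplus\omega_2\), according to the two embeddings of \(\mathsf{F}\).
The Galois group permutes the summands as it permutes the embeddings, and so it does the same to their first Chern classes \(\eta_1,\eta_2\in\mathrm{H}^2(Y_{\overline{\IQ}},\Ql(1))\).
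The Chern form of the Hodge metric on \(\omega_j\) is a positive multiple of the invariant form \(y_j^{-2}\,dx_j\wedge dy_j\) on the \(j\)-th half plane.
Hence \(\eta_1^2=0\) while \(\eta_1\eta_2\neq0\), so that \(\eta:=\eta_1-\eta_2\) is nonzero.

Since \(p\) ramifies in \(\mathsf{F}\), some \(\gamma\in I_{\IQ_p}\) acts nontrivially on \(\mathsf{F}\).
It sends \(\eta\) to \(-\eta\), and it acts trivially on \(\Ql(1)\).
Thus \(\gamma\) has the eigenvalue \(-1\) on \(\mathrm{H}^2(Y_{\overline{\IQ}_p},\Ql)\), and inertia does not act unipotently.

The same class shows that the lift of Frobenius matters.
Choose \(\Fr\) to be trivial on \(\mathsf{F}\).
The bundles \(\omega_j\) are invariant under \(\mathsf{F}\)-linear isogenies, so the Hecke algebra acts on \(\eta\) as it does on the trivial representation.
By Proposition \ref{characters}, the parameter of the latter sends \(\Fr\) to \(2\rho_G(\sqrt p)\), whose eigenvalues in \(r_\mu=\mathrm{std}\boxtimes\mathrm{std}\) are \(p^{-1},1,1,p\).
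So on the line spanned by \(\eta\), the polynomial \(H_{\mu,\Fr}\) specializes to \((X-1)(X-p)^2(X-p^2)\).
The other lift \(\gamma\Fr\) acts on this line in \(\mathrm{H}^2(Y_{\overline{\IQ}_p},\Ql)\) by \(-p\), so \(H_{\mu,\Fr}(\gamma\Fr)\neq0\).
\end{ex}

\begin{thebibliography}{DvHKZ26}

\bibitem[AL14]{AL}
J.~D. Adler and J.~M. Lansky, \emph{Lifting representations of finite reductive groups I: Semisimple conjugacy classes}, Canad. J. Math. \textbf{66} (2014).

\bibitem[ALRR22]{ALRR}
P.~N. Achar, J.~Louren\c{c}o, T.~Richarz and S.~Riche, \emph{Fixed points under pinning-preserving automorphisms of reductive group schemes}, arXiv:2212.10182.

\bibitem[Ana73]{Ana}
S.~Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem[BR94]{BR}
D.~Blasius and J.~D. Rogawski, \emph{Zeta functions of Shimura varieties}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994.

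\bibitem[DvHKZ24]{DHKZ1}
P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

\bibitem[DvHKZ26]{DHKZ2}
P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[FS21]{FS}
L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Hai14]{Hai14}
T.~J. Haines, \emph{The stable Bernstein center and test functions for Shimura varieties}, in: Automorphic forms and Galois representations, Vol.~2, London Math. Soc. Lecture Note Ser. \textbf{415}, 2014.

\bibitem[Hai15]{Hai15}
T.~J. Haines, \emph{On Satake parameters for representations with parahoric fixed vectors}, Int. Math. Res. Not. (2015), arXiv:1402.3812.

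\bibitem[HKW22]{HKW}
D.~Hansen, T.~Kaletha and J.~Weinstein, \emph{On the Kottwitz conjecture for local shtuka spaces}, Forum Math. Pi \textbf{10} (2022).

\bibitem[Kos21]{Kos}
T.~Koshikawa, \emph{Eichler--Shimura relations for local Shimura varieties}, arXiv:2106.10603.

\bibitem[Kot85]{Kot85}
R.~E. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. \textbf{56} (1985).

\bibitem[Kot97]{Kot97}
R.~E. Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. \textbf{109} (1997).

\bibitem[Li22]{Li}
Q.~Li, \emph{Compatibility of semisimple local Langlands parameters with parahoric Satake parameters}, arXiv:2205.09152.

\bibitem[LL11]{LL}
V.~Lafforgue and S.~Lysenko, \emph{Geometrizing the minimal representations of even orthogonal groups}, arXiv:1101.1408.

\bibitem[PY06]{PY}
G.~Prasad and J.-K. Yu, \emph{On quasi-reductive group schemes}, J. Algebraic Geom. \textbf{15} (2006).

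\bibitem[Ste74]{Ste}
R.~Steinberg, \emph{Conjugacy classes in algebraic groups}, Lecture Notes in Math. \textbf{366}, Springer, 1974.

\bibitem[vdH24]{vdH}
T.~van den Hove, \emph{The stack of spherical Langlands parameters}, with an appendix by S.~Cotner, arXiv:2409.09522.

\bibitem[Zhu20]{Zhu}
X.~Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\end{thebibliography}

\end{document}
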